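# Small Schemes with Nilpotents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eisenbud, Green, Hulek and Popescu proved that a reduced projective scheme is 2-regular if it is *small*, meaning that all its finite linear sections are linearly independent. We extend their theorem to arbitrary schemes. The only obstruction comes from nilpotent global functions on general linear sections. If these span spaces of total dimension $\nu$, then a small scheme of dimension $n$ has regularity at most $1+(\nu+1)^{2^{n-1}}$, whatever its degree and embedding dimension. In particular a small scheme with $\nu=0$ is 2-regular, and we give a structure theorem for such schemes. The implication fails for $\nu=1$, and the exponent in the bound must grow exponentially with $n$.

---

We work over an algebraically closed field $k$ of any characteristic. All schemes are closed subschemes of a projective space, and $S_X$ is the homogeneous coordinate ring of $X$. Put $v(X)=1+\dim\operatorname{span}X$. A finite scheme $\Gamma$ is *linearly independent* if $v(\Gamma)=\deg\Gamma$, and $X$ is *small* if all its finite linear sections are linearly independent. A sequence of schemes is *linearly joined* if each member meets the union of its predecessors exactly in the intersection of their spans.

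Our starting point is the main result of Eisenbud–Green–Hulek–Popescu [2006], cited below as EGHP with the numbering of the arXiv version.

**Theorem 0.1 (EGHP).** *Every 2-regular scheme is small. A reduced scheme is small if and only if it is 2-regular, if and only if it is the union of a linearly joined sequence of varieties of minimal degree.*

Small finite schemes are also 2-regular. Later work, such as Ahn–Kwak [2015], bounds finite sections in terms of syzygies, but I know of no general converse for non-reduced schemes of positive dimension. The simplest counterexample shows what such a converse must take into account.

**Example 0.2.** The double line in $\mathbb P^3$ with ideal $(y^2,yz,z^2,x_0^my-x_1^mz)$ is small and has regularity $m+1$. Its nilradical is $\mathcal O_{\mathbb P^1}(m-1)$, so it carries an $m$-dimensional space of nilpotent global functions.

Write $X^\circ$ for the union of the zero-dimensional connected components of $X$, and $X^+$ for the union of the others. Let $X_i$ be the intersection of $X$ with $i$ general hyperplanes, and define
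$$\nu(X)=\sum_{i\ge0}\dim_k\{f\in H^0(\mathcal O_{X_i^+}) : f\text{ is nilpotent}\}.$$
This number vanishes for reduced schemes, for finite schemes, and for arithmetically Cohen–Macaulay (ACM) schemes. Our main result applies to every small scheme.

**Theorem 0.3.** *Let $X$ be a small scheme of dimension $n\ge1$, and let $\nu=\nu(X)$. Then*
$$h^1(\mathcal I_X(1))\le\nu\qquad\text{and}\qquad \operatorname{reg}X\le1+(\nu+1)^{2^{n-1}}.$$
*If $n=1$ and $\nu\ge1$, then $\operatorname{reg}X\le\nu+1$.*

The first bound and the bound for curves are attained for every $\nu\ge1$. In particular, a small scheme with $\nu=1$ need not be 2-regular. The exponent $2^{n-1}$ cannot be replaced by a subexponential function of $n$, although I have not determined the best exponent.

When $\nu=0$, all three conditions of Theorem 0.1 extend. Here an *Ulrich module* means a graded Cohen–Macaulay module that is generated in degree 1 and has a linear resolution.

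**Theorem 0.4.** *For a scheme $X$ of dimension $n$ with $\nu(X)=0$, the following are equivalent:*

(a) *$X$ is small.*

(b) *$X$ is 2-regular.*

(c) *$X_{\rm red}$ is the union of a linearly joined sequence of varieties of minimal degree, and the nilradical $N$ of $S_X$ has a filtration by homogeneous ideals $0=N^{-1}\subset N^0\subset\dots\subset N^n=N$ in which each nonzero $N^d/N^{d-1}$ is an Ulrich module supported on a union of $d$-dimensional irreducible components of $X$.*

*Conversely, any scheme satisfying (c) has $\nu=0$.*

For a large class of non-reduced schemes the classification keeps its original form. An ACM scheme $Q$ has *minimal degree* if $v(Q)=\deg Q+\dim Q$.

**Corollary 0.5.** *Suppose that $X$ has no embedded components and that each primary component is reduced or ACM. Then $X$ is small if and only if it is 2-regular, if and only if its primary components, suitably ordered, form a linearly joined sequence of ACM schemes of minimal degree.*

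These results rest on two inequalities. Let $\operatorname{gdeg}X$ be the sum of the degrees of the non-embedded primary components of $X$, and put
$$\kappa(X)=\sum_{i\ge0}\#\{\text{connected components of }X_i^+\},\qquad \tau(X)=\operatorname{gdeg}X+\kappa(X).$$
The number $\kappa$ depends only on $X_{\rm red}$. For irreducible $X$ we have $\tau=\deg X+\dim X$.

**Theorem 0.6.**

(a) *Every scheme satisfies $v(X)\le\tau(X)+\nu(X)$, with equality if and only if it is 2-regular.*

(b) *Every small scheme satisfies $v(X)\ge\tau(X)$.*

Part (a) is elementary. It extends to all schemes the description of 2-regular varieties as those of minimal degree, due to Eisenbud–Goto [1984]. Part (b) is the main point. Since $\kappa(X)\ge\dim X$, it sharpens the Bézout inequality of EGHP, Theorem 2.2.

Section 1 proves part (a) and bounds the regularity by the gap in that inequality. Section 2 treats small schemes with $\nu=0$, and Section 3 the general case. Theorem 0.4 and Corollary 0.5 are proved in Section 4, and Section 5 contains the examples. Of Theorem 0.1 we use only the first sentence.

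## 1 Regularity and the dimension of the span

We use the standard Bertini theorems. Restriction to a general hyperplane preserves any given exact sequence of coherent sheaves, as well as reducedness and purity of dimension. It also preserves irreducibility when the section has positive dimension.

Let $V_X\subset H^0(\mathcal O_X(1))$ be the image of the space of linear forms, so that $\dim V_X=v(X)$. Since $\sum_i\deg X_i^\circ=\operatorname{gdeg}X$, we have
$$\sum_{i\ge0}h^0(\mathcal O_{X_i})=\tau(X)+\nu(X).$$
Put $\varepsilon(X)=\tau(X)+\nu(X)-v(X)$. If $X$ is the disjoint union of schemes $Y^a$, then
$$\varepsilon(X)=\sum_a\varepsilon(Y^a)+\Big(\sum_av(Y^a)-v(X)\Big).\tag{1}$$

The next lemma is the usual hyperplane section argument for the $\Delta$-genus (Fujita [1990]).

**Lemma 1.1.** *For every scheme $X$ we have $h^1(\mathcal I_X(1))\le\varepsilon(X)$ and $0\le\varepsilon(X_1)\le\varepsilon(X)$. If $X$ is 2-regular, then $\varepsilon(X)=0$.*

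*Proof.* For a general linear form $h$ consider the exact sequence
$$0\to H^0(\mathcal O_X)\xrightarrow{h}H^0(\mathcal O_X(1))\to H^0(\mathcal O_{X_1}(1))\to H^1(\mathcal O_X).$$
By induction $h^0(\mathcal O_X(1))\le\tau+\nu$. This gives the first assertion, and shows that $\varepsilon\ge0$. The surjection $V_X\to V_{X_1}$ has kernel inside $hH^0(\mathcal O_X)$, so $\varepsilon(X_1)\le\varepsilon(X)$. If $X$ is 2-regular, then so is every $X_i$. Hence $H^1(\mathcal O_{X_i})=0$ for all $i$, and $v(X)=h^0(\mathcal O_X(1))=\tau+\nu$. ∎

We recall from Mumford [1966, Lecture 14] that if $Y_1$ is $d$-regular, with $d\ge2$, then $Y$ is $\big(d+h^1(\mathcal I_Y(d-1))\big)$-regular. His induction can be run without reference to the degree or the Hilbert polynomial.

**Theorem 1.2.** *If $X_m$ is 2-regular for some $m\ge1$, then $\operatorname{reg}X\le1+(\varepsilon(X)+1)^{2^{m-1}}$.*

*Proof.* Put $e=\varepsilon(X)$. For $Y=X_i$, let $u(Y)$ be the least $u\ge0$ such that $Y$ is $(u+2)$-regular, and set
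$$w(Y)=e+u(Y)+\sum_{j\ge2}h^1(\mathcal I_Y(j)).$$
Lemma 1.1 gives $h^1(\mathcal I_Y(1))\le e$, and the restriction sequence gives
$$h^1(\mathcal I_Y(j))\le h^1(\mathcal I_Y(j-1))+h^1(\mathcal I_{Y_1}(j)).$$
Hence $h^1(\mathcal I_Y(j))\le w(Y_1)-u(Y_1)$ for all $j\ge1$. By Mumford's result, $u(Y)\le w(Y_1)$.

Since $h^1(\mathcal I_Y(j))=0$ for $j>u(Y)$, it follows that $w(Y)\le2w(Y_1)+w(Y_1)^2$. That is, $w(Y)+1\le(w(Y_1)+1)^2$. Finally $w(X_m)=e$ and $\operatorname{reg}X\le2+w(X_1)$, which gives the bound. ∎

*Proof of Theorem 0.6(a).* Apply Lemma 1.1, and Theorem 1.2 with $m$ so large that $X_m$ is empty. ∎

By (1), a disjoint union is therefore 2-regular exactly when its parts are 2-regular and their spans are linearly independent.

## 2 Secant spaces

The following lemma is a variant of EGHP, Theorem 2.2 and Corollary 2.3.

**Lemma 2.1.** *Let $X$ be small. Then its linear sections are small, and so is every subscheme whose support is a union of connected components of $X$.*

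*Proof.* The first assertion is clear.

We claim that $\operatorname{span}X^\circ$ misses $X^+$. Otherwise choose a minimal subscheme $\Gamma\subset X^\circ$ whose span $L$ meets $X^+$. A subscheme of colength one in $\Gamma$ spans a hyperplane of $L$ that misses $X^+$, so $X\cap L$ is finite. It contains $\Gamma$ strictly and has the same span, which contradicts smallness.

Thus $X^\circ$ is a finite linear section, and so is linearly independent. The same holds for $(X\cap L)^\circ$ for every linear space $L$. If $Y\subset X$ is as in the statement and $Y\cap L$ is finite, then $Y\cap L\subset(X\cap L)^\circ$, so $Y\cap L$ is linearly independent. ∎

**Lemma 2.2.** *Let $Y$ be a connected 2-regular scheme of positive dimension with $\nu(Y)=0$. Let $p\in\operatorname{span}Y\setminus Y$, and let $H$ be a general hyperplane through $p$. Then $Y\cap H$ is 2-regular, has $\nu=0$, and has $p$ in its span.*

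*Proof.* The equation $h$ of $H$ is a nonzerodivisor on $S_Y$, so $Y\cap H$ is 2-regular. Since $h^0(\mathcal O_Y)=1$, the only elements of $V_Y$ vanishing on $Y\cap H$ are the multiples of $h$. Thus $Y\cap H$ spans $H\cap\operatorname{span}Y$, which contains $p$. By Theorem 0.6(a),
$$\tau(Y\cap H)+\nu(Y\cap H)=v(Y)-1=\tau(Y)-1=\tau(Y_1).$$
It remains to show that $\tau(Y\cap H)\ge\tau(Y_1)$.

As $p\notin Y$, the hyperplane $H$ meets the irreducible components $C_j$ of $Y$, and all their pairwise intersections, properly. No component of $C_j\cap H$ then lies in another $C_l$, and Bézout's theorem gives $\operatorname{gdeg}(Y\cap H)\ge\operatorname{gdeg}Y=\operatorname{gdeg}Y_1$.

Let $L$ be the intersection of $H$ with $i-1$ general hyperplanes. The dimensions of $C_j\cap L$ and $C_j\cap C_l\cap L$ are the same as for a general linear space of codimension $i$. For the latter, each positive-dimensional section of a $C_j$ is connected. So $(Y\cap L)^+$ has at least as many connected components as $Y_i^+$, and $\kappa(Y\cap H)\ge\kappa(Y_1)$. ∎

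Say that a point is *secant* to $Y$ if it lies in the span of a finite linear section of $Y$. A point secant to a linear section of $Y$ is secant to $Y$.

Suppose $Y$ is 2-regular. In homogeneous coordinates, a point of its span is uniquely a sum $p=\sum p_a$, with $p_a$ in the span of the connected component $Y^a$. These spans are independent, so a union of linear sections of the $Y^a$ is a linear section of $Y$. Hence:
$$\text{if every nonzero $p_a$ is secant to $Y^a$, then $p$ is secant to $Y$.}\tag{2}$$

For reduced $Y$ the next statement is EGHP, Proposition 4.10.

**Proposition 2.3.** *If $Y$ is 2-regular and $\nu(Y)=0$, then every point $p\in\operatorname{span}Y$ is secant to $Y$.*

*Proof.* By (2) we may assume $Y$ connected. The assertion is trivial if $Y$ is finite or $p\in Y$. Otherwise use Lemma 2.2 and induction on the dimension. ∎

**Theorem 2.4.** *A small scheme $X$ with $\nu(X)=0$ is 2-regular.*

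*Proof.* We use induction on $n=\dim X$, the finite case being clear. Let $Y$ be a connected component of $X^+$. By Lemma 2.1 and induction, $Y_1$ is 2-regular. Therefore
$$v(Y)\ge1+v(Y_1)=1+\tau(Y_1)=\tau(Y),$$
so $Y$ is 2-regular. So is $X^\circ$. By (1), it remains to prove that the spans of these pieces are independent.

Suppose they are not. Choose a minimal collection, consisting of a subscheme $\Gamma\subset X^\circ$ and connected components $Y^1,\dots,Y^s$ of $X^+$, whose spans are dependent. Then $s\ge1$. Let $K\ne0$ be the space of tuples of vectors $(p_0,\dots,p_s)$ with sum zero, where $p_0$ lies in the span of $\Gamma$ and $p_a$ in that of $Y^a$. Minimality has two consequences:

- For $a\ge1$, an element of $K$ is determined by its $a$-th entry.
- If $\Gamma\ne\emptyset$, then $\dim K=1$. Otherwise $\Gamma$ could be replaced by a subscheme of colength one.

Note also that $s\ge2$ if $\Gamma=\emptyset$.

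Fix a nonzero $(p_0,\dots,p_s)\in K$ and let $P=\operatorname{span}(\Gamma,p_1,\dots,p_s)$. We claim that $P\cap\operatorname{span}Y^a=\{p_a\}$. A vector $q$ in this intersection gives an element of $K$ whose $a$-th entry is $q$ plus a multiple of $p_a$, and whose $b$-th entry is a multiple of $p_b$ for $b\ne0,a$. By the observations above, this element is a multiple of $(p_0,\dots,p_s)$. This proves the claim.

A general hyperplane $H\supset P$ thus cuts each $\operatorname{span}Y^a$ in a general hyperplane through $p_a$. Put $T^a=Y^a\cap H$ if $p_a\notin Y^a$, and $T^a=(Y^a\cap H)_{\rm red}$ otherwise. In both cases $\nu(T^a)=0$ and $p_a\in\operatorname{span}T^a$; in the first case this is Lemma 2.2.

The disjoint union $\Gamma\cup T^1\cup\dots\cup T^s$ is small by Lemma 2.1 and has dimension less than $n$. By induction it is 2-regular. But the spans of its parts are dependent, a contradiction. ∎

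## 3 Proof of Theorem 0.3

Proposition 2.3 fails when $\nu>0$. For instance, if a double line from Example 0.2 is embedded by its complete linear series, the secant points fill only the union of the tangent planes, while the span has dimension $m+2$. We therefore replace a small scheme by its reduced structure together with finitely many embedded points. These record its multiplicities and are still detected by finite sections.

Let $Z$ be reduced. For linear forms $h_1,\dots,h_n$, put $Z_{[i]}=Z\cap\{h_1=\dots=h_i=0\}$.

- The sequence $h_1,\dots,h_n$ is *transverse* to $Z$ if $Z_{[n]}$ is finite and, for each $i<n$, the scheme $Z_{[i]}$ is reduced and $h_{i+1}$ vanishes on none of its positive-dimensional irreducible components.
- A sheaf $\mathcal Q$ of finite length is *adapted* to the sequence if, for each point $x$ of its support, there is an $i\ge0$ such that $x$ is an isolated point of $Z_{[i]}$ and $h_1,\dots,h_i$ annihilate $\mathcal Q_x$.

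Quotients of adapted sheaves are adapted.

**Proposition 3.1.** *Let $Y$ be 2-regular. Suppose that its nilradical $\mathcal N$ has finite length and is adapted to a sequence $h_1,\dots,h_n$ transverse to $Z=Y_{\rm red}$. Then every point $p\in\operatorname{span}Y$ is secant to $Y$.*

*Proof.* We use induction on $n$, and then on the length of $\mathcal N$. The finite case is trivial, so by (2) we may assume that $Y$ is connected of positive dimension. Then $Z$ has no isolated points, so $h_1\mathcal N=0$. Moreover $Z$ is small, hence 2-regular by Theorem 2.4. If $\mathcal N=0$, Proposition 2.3 applies.

Otherwise choose $\eta\in H^0(\mathcal N(1))$ generating a subsheaf of length one. Then $\eta\mathcal N=0$. Since $Y$ is linearly normal, $\eta$ is a linear form on $\operatorname{span}Y$.

*Case 1: $\eta(p)=0$.* Let $Y'=Y\cap\{\eta=0\}$. The ideal $\eta S_Y$ is the coordinate ring of a point, shifted to start in degree 1, so $Y'$ is 2-regular. The only elements of $V_Y$ vanishing on $Y'$ are the multiples of $\eta$, so $p\in\operatorname{span}Y'$. By induction on the length, $p$ is secant to $Y'$, and hence to $Y$.

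*Case 2: $\eta(p)\ne0$.* Choose $c\in k$ such that $h=h_1+c\eta$ vanishes at $p$, and let $Y'=Y\cap\{h=0\}$. The form $h$ annihilates $\mathcal N$ and is a nonzerodivisor on $\mathcal O_Z$. Consequently $h\mathcal O_Y(-1)\cap\mathcal N=0$, and there are exact sequences
$$0\to\mathcal O_Z(-1)\xrightarrow{h}\mathcal O_Y\to\mathcal O_{Y'}\to0,\qquad 0\to\mathcal N\to\mathcal O_{Y'}\to\mathcal O_{Z_{[1]}}\to0.$$
The module $hS_Y\cong S_Z(-1)$ has regularity at most 2. So $S_Y/hS_Y$ has regularity at most 1, and $Y'$ is 2-regular. Since $h^0(\mathcal O_Z)=1$, the first sequence shows that $Y'$ spans the hyperplane $h=0$ of $\operatorname{span}Y$, which contains $p$.

If $n=1$, then $Y'$ is finite and we are done. If $n>1$, the second sequence shows that $Y'_{\rm red}=Z_{[1]}$ and that the nilradical of $Y'$ is adapted to $h_2,\dots,h_n$. By induction $p$ is secant to $Y'$, and hence to $Y$. ∎

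As in EGHP, Section 4, we now regard a scheme that is not linearly normal as a projection. By adding embedded points one at a time, we can arrange that the center is a single point.

**Proposition 3.2.** *Let $X$ be small, with nilradical $\mathcal N$, and let $W\subset V_X$ be the space of forms vanishing on $Z=X_{\rm red}$. Let $\mathcal Q$ be a quotient of $\mathcal N$ of finite length, adapted to a sequence transverse to $Z$. Then $W\to H^0(\mathcal Q(1))$ is surjective.*

*Proof.* The kernel of $\mathcal N\to\mathcal Q$ defines a scheme $Y$ with $Z\subset Y\subset X$ and nilradical $\mathcal Q$. By Lemma 2.1, $Y$ is small. It suffices to show that $Y$ is linearly normal, and we do so by induction on the length of $\mathcal Q$. For $\mathcal Q=0$ this follows from Theorem 2.4, which shows that $Z$ is 2-regular.

Apply the inductive hypothesis to the quotient of $\mathcal Q$ by a subsheaf of length one. It shows that $V_Y$ has codimension at most one in $H^0(\mathcal O_Y(1))$. Suppose the codimension is one.

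Embed $Y$ by its complete linear series as $\widetilde Y\subset\mathbb P^s$. The twists of $\mathcal O_Y$ and $\mathcal O_Z$ have the same higher cohomology, and $\widetilde Y$ is linearly normal, so $\widetilde Y$ is 2-regular. The space $V_Y$ consists of the linear forms vanishing at some point $p\in\mathbb P^s$.

By Proposition 3.1 there is a finite section $\Gamma=\widetilde Y\cap L$ with $p\in\operatorname{span}\Gamma\subset L$. The equations of $L$ lie in $V_Y$, so $\Gamma$ is also a linear section of $Y$ in its original embedding. That embedding is the projection from $p$, which lowers the dimension of the span of $\Gamma$. Hence $\Gamma\subset Y$ is linearly dependent, a contradiction. ∎

*Proof of Theorem 0.6(b).* Keep the notation of Proposition 3.2. Take general linear forms $h_1,\dots,h_n$, where $n=\dim X$, and use them to define the $X_i$. They are transverse to $Z$.

The finite schemes $X_i^\circ$ are pairwise disjoint and the $Z_i$ are reduced. So the direct sum $\mathcal Q$ of the nilradicals of the $X_i^\circ$ is an adapted quotient of $\mathcal N$. Its length is $\operatorname{gdeg}X-\operatorname{gdeg}Z$. By Proposition 3.2,
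$$v(X)-v(Z)=\dim W\ge\operatorname{gdeg}X-\operatorname{gdeg}Z=\tau(X)-\tau(Z).$$
Finally $v(Z)=\tau(Z)$, by Theorems 2.4 and 0.6(a). ∎

*Conclusion of the proof of Theorem 0.3.* Theorem 0.6(b) says that $\varepsilon(X)\le\nu$. The finite section $X_n$ is linearly independent, hence 2-regular. The two general bounds now follow from Lemma 1.1 and Theorem 1.2.

For $n=1$ it is enough to prove that $\varepsilon(X)=\nu$ forces $\nu=0$. So assume $\dim W=\operatorname{gdeg}X-\operatorname{gdeg}Z$. Write $\mathcal N=\mathcal N^\circ\oplus\mathcal N^+$ according to $X=X^\circ\cup X^+$, and choose a finite linear projection $\pi:X^+\to\mathbb P^1$.

Every nonzero $h$ in the pencil defining $\pi$ is transverse to $Z$, and $\mathcal N^\circ\oplus\mathcal N^+/h\mathcal N^+(-1)$ is adapted to it. By Proposition 3.2, the map
$$W\otimes\mathcal O_{\mathbb P^1}\longrightarrow\big(H^0(\mathcal N^\circ(1))\otimes\mathcal O_{\mathbb P^1}\big)\oplus\pi_*\mathcal N^+(1)$$
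is surjective on every fiber. Both sides have the same rank, so it is an isomorphism. Thus $\pi_*\mathcal N^+$ is a sum of copies of $\mathcal O_{\mathbb P^1}(-1)$, and $\nu=h^0(\mathcal N^+)=0$. ∎

## 4 Linear joins and Ulrich modules

The following proposition contains Corollary 0.5. The ordering in its proof is that of Prim's algorithm, which EGHP use for subspace arrangements in their Section 5.

**Proposition 4.1.** *Suppose that $X$ has no embedded components and that its primary components $Q_j$ satisfy $\nu(Q_j)=0$. Then $\nu(X)=0$. Moreover $X$ is small, or equivalently 2-regular, if and only if the $Q_j$, suitably ordered, form a linearly joined sequence of ACM schemes of minimal degree.*

*Proof.* The injection $\mathcal O_X\to\bigoplus\mathcal O_{Q_j}$ remains injective on $X_i$. Those $(Q_j)_i$ that are finite lie in $X_i^\circ$. Hence a nilpotent function on $X_i^+$ is zero, and $\nu(X)=0$. By Theorem 2.4, smallness and 2-regularity are then equivalent.

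Order the components successively, choosing $Q_j$ among those remaining so as to maximize
$$w_j=1+\dim\big(Q_j\cap(Q_1\cup\dots\cup Q_{j-1})\big),$$
where $\dim\emptyset=-1$.

The connected components of $X_i^+$ correspond to those of a graph. Its vertices are the $Q_j$ of dimension greater than $i$, and two are adjacent when they meet in dimension at least $i$. Once our ordering enters a connected component of this graph, it exhausts that component before leaving. So each component has exactly one vertex with $w_j\le i$, namely its first. Summing over $i$ gives
$$\kappa(X)=\sum_j(\dim Q_j-w_j).$$

Let $\Lambda_j=\operatorname{span}Q_j\cap\operatorname{span}(Q_1\cup\dots\cup Q_{j-1})$. Clearly $v(\Lambda_j)\ge w_j$, and $v(Q_j)\le\deg Q_j+\dim Q_j$ by Theorem 0.6(a). Therefore
$$v(X)=\sum_j\big(v(Q_j)-v(\Lambda_j)\big)\le\sum_j(\deg Q_j+\dim Q_j-w_j)=\tau(X).$$

If $X$ is small, equality holds in every term. Then $Q_j\cap(Q_1\cup\dots\cup Q_{j-1})$ is a subscheme of the linear space $\Lambda_j$ of the same dimension, and so equals $\Lambda_j$. Also $Q_j$ is 2-regular. Hence $S_{Q_j}$ is generated over a linear Noether normalization by $v(Q_j)-\dim Q_j=\deg Q_j$ elements. This number is its rank, so it is free, and $Q_j$ is ACM of minimal degree.

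Conversely, ACM schemes of minimal degree are 2-regular by Theorem 0.6(a). If $A$ and $B$ are 2-regular and linearly joined along $\Lambda$, the sequence $0\to I_{A\cup B}\to I_A\oplus I_B\to I_\Lambda\to0$ shows that $A\cup B$ is 2-regular. ∎

By Eisenbud–Schreyer [2003, Proposition 2.1], the following conditions on a coherent sheaf $\mathcal G$ of dimension $d\ge1$ are equivalent:

- All cohomology of $\mathcal G(-j)$ vanishes for $0\le j<d$.
- The direct image of $\mathcal G$ under a finite linear projection to $\mathbb P^d$ is a sum of copies of $\mathcal O(-1)$.
- $\bigoplus_jH^0(\mathcal G(j))$ is an Ulrich module.

When they hold, $\mathcal G(1)$ is called an *Ulrich sheaf*.

**Lemma 4.2.** *Let $\mathcal F$ be a coherent sheaf on $\mathbb P^r$. Suppose that on a general linear space of each codimension $i\ge0$, the restriction of $\mathcal F$ has no higher cohomology and all its sections have finite support. Let $\mathcal F^d$ be the largest subsheaf of dimension at most $d$, and put $\mathcal G^d=\mathcal F^d/\mathcal F^{d-1}$. Then for $d\ge1$ the sheaf $\mathcal G^d(1)$ is zero or Ulrich.*

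*Proof.* We use induction on $\dim\mathcal F$. After dividing by $\mathcal F^0$, we may assume that all cohomology of $\mathcal F$ vanishes. In particular, the subsheaf $\mathcal G^1$ has cohomology only in degree 1.

On a general hyperplane $H$, our filtration restricts to the filtration of $\mathcal F|_H$ by dimension. So for $d\ge2$ the sheaf $\mathcal G^d|_H(1)$ is zero or Ulrich. The restriction sequence then gives:

- $H^0(\mathcal G^d)=H^0(\mathcal G^d(-j))$ for all $j\ge0$, and this vanishes for large $j$ by purity;
- $H^q(\mathcal G^d)\subset H^q(\mathcal G^d(j))$ for $q\ge2$ and all $j\ge0$, and this vanishes for large $j$;
- $H^q(\mathcal G^d(-j))\cong H^q(\mathcal G^d)$ for all $q$ and $0\le j<d$.

Thus every $\mathcal G^d$ has cohomology only in degree 1. Since $\sum_d\chi(\mathcal G^d)=\chi(\mathcal F)=0$, it has no cohomology at all. The third item finishes the proof. ∎

*Proof of Theorem 0.4.* Conditions (a) and (b) are equivalent by Theorem 2.4 and the smallness of 2-regular schemes.

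Assume they hold, and put $Z=X_{\rm red}$. By Lemma 2.1 and Proposition 4.1, $Z$ is 2-regular and has the form stated in (c).

The nilradical $\mathcal N$ of $\mathcal O_X$ restricts to that of $\mathcal O_{X_i}$. The sheaves $\mathcal O_{X_i}$ and $\mathcal O_{Z_i}$ have no higher cohomology. The map $H^0(\mathcal O_{X_i})\to H^0(\mathcal O_{Z_i})$ is onto, because its target consists of locally constant functions. Together with $\nu(X)=0$, this shows that Lemma 4.2 applies to $\mathcal N$.

Since $X$ is 2-regular, $N=\bigoplus_{j\ge1}H^0(\mathcal N(j))$. Put $N^d=\bigoplus_{j\ge1}H^0(\mathcal N^d(j))$. Positive twists of the $\mathcal G^d$ have no higher cohomology, so
$$N^d/N^{d-1}=\bigoplus_{j\ge1}H^0(\mathcal G^d(j)).$$
This is zero or an Ulrich module; for $d=0$ that is immediate, as $\mathcal G^0$ has finite length.

An embedded component of $X$ of dimension $i$ would give an embedded point of $X_i^+$, and hence a nonzero nilpotent function. So there are none, and $\mathcal G^d$ is supported on $d$-dimensional components of $X$. This proves (c).

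Conversely, let $X$ be any scheme satisfying (c). Both $N$ and $S_Z$ have regularity at most 1, so $X$ is 2-regular. The number of generators of an Ulrich module equals its multiplicity. Hence $v(X)-v(Z)=\operatorname{gdeg}X-\operatorname{gdeg}Z$, that is, $v(X)=\tau(X)$. Theorem 0.6(a) now gives $\nu(X)=0$. ∎

## 5 Sharpness

**Example 5.1 (one nilpotent function is enough).** Let $B=k[\alpha,\beta]/(\alpha^2,\beta^2)$, placed in degree 0. Let $R$ be the subalgebra of $k[x,a,b]\times B[x,z]$ generated by
$$(x,x),\qquad(a,x\alpha),\qquad(b,x\beta),\qquad 0\times zB.$$
There is an exact sequence $0\to zB[x,z]\to R\to k[x,a,b]\to0$. So $R$ is the coordinate ring of a 2-regular scheme $X\subset\mathbb P^6$, the union of a plane and a line of multiplicity 4 through a point $o$ of the plane.

Here $\tau(X)=5+2=v(X)$, so $\nu(X)=0$. The two primary components meet in a scheme of length 4. Thus the linear joins of Corollary 0.5 do not account for all the schemes in Theorem 0.4.

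On the chart $x=1$, the ring of $X$ is $k[a,b,z]/(za^2,zb^2)$. Form $Y\supset X$ by adjoining an element $\eta$ with $a\eta=b\eta=z\eta=\eta^2=0$, leaving $X$ unchanged away from $o$. Embed $Y$ in the same $\mathbb P^6$ by
$$1,\ a,\ b,\ z,\ za,\ zb,\ zab+\eta.$$
Then $\nu(Y)=1$ and $h^0(\mathcal O_Y(1))=8$. So $h^1(\mathcal I_Y(1))=1$, and $Y$ is not 2-regular.

We claim that $Y$ is small. Finite sections missing $o$ are sections of $X$, so they are linearly independent. A finite section $\Gamma=Y\cap L$ through $o$ is supported at $o$, because $Y_{\rm red}$ is a cone with vertex $o$. Since $L$ meets the plane and the line only at $o$, its equations include forms congruent to
$$a-\lambda z,\qquad b-\mu z,\qquad\text{with }(\lambda,\mu)\ne(0,0),$$
modulo the span of $za$, $zb$ and $zab+\eta$.

Thus $\mathcal O_\Gamma$ is spanned by $\eta$ and the powers of $z$, and in it $a\equiv\lambda z$ and $b\equiv\mu z$ modulo $(z^2,\eta)$. The relations $za^2=zb^2=0$ give $z^3=0$. Hence
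$$za=\lambda z^2,\qquad zb=\mu z^2,\qquad zab+\eta=\eta.$$
The linear forms therefore span $\mathcal O_\Gamma$, which proves the claim.

A union of $m$ copies of $Y$ with independent spans is a small surface with $h^1(\mathcal I(1))=\nu=m$.

**Example 5.2 (growth of the regularity).** We use the familiar device of turning a module into a nilpotent structure on a linear space; compare Ullery [2014].

Let $J\subset A=k[x_0,\dots,x_n]$ be a nonzero ideal generated by forms of degree $D$. Make $A\oplus J(D-1)$ into a standard graded ring in which the second summand has square zero. It is the coordinate ring of a double structure $X$ on $\mathbb P^n$ without embedded components.

The scheme $X$ lies in the first infinitesimal neighborhood of $\mathbb P^n$, which is 2-regular. So $X$ is small by Lemma 2.1. Its nilradical is a subsheaf of $\mathcal O_{\mathbb P^n}(D-1)$, and this inclusion persists on general linear sections. Therefore
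$$\operatorname{reg}X=\operatorname{reg}J-D+2,\qquad\nu(X)\le\sum_{i=1}^n\binom{D-1+i}{i}\le nD^n.$$
For $n=1$ and $J=(x_0^D,x_1^D)$ we recover Example 0.2, where $\operatorname{reg}X=\nu+1$.

The ideals of Mayr–Meyer [1982], in the form given by Bayer–Stillman [1988], have the following property. There is a constant $C$ such that, for all $m,d\ge2$, some homogeneous ideal in at most $Cm$ variables is generated in degrees at most $Cd$ and has regularity at least $d^{2^{m-1}}$.

For large $n$ take $m=\lfloor(n+1)/C\rfloor$, truncate this ideal at $D=Cd$, and let $d\to\infty$. Any bound $\operatorname{reg}X\le c_n(\nu+1)^{e_n}$ for small schemes of dimension $n$ must then have $e_n\ge2^{m-1}/n$. So the exponent grows exponentially with $n$, even for irreducible schemes of degree 2.
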